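# Hereditarily universal trees in reflexive spaces with almost isometric $\ell_p$ asymptotic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1\le p<\infty$, $\varepsilon>0$ and a countable ordinal $\xi$, we construct a reflexive space whose asymptotic models, and hence spreading models, are all $(1+\varepsilon)$-equivalent to the basis of $\ell_p$. Yet every infinite-dimensional subspace has Bourgain index greater than $\xi$ with respect to *every* normalized basic sequence. For $p>1$, both properties hold in every infinite-dimensional subspace of every quotient and, with the conjugate exponent, in the duals of these spaces. The case $p=1$ settles a case left open by Argyros, Georgiou, Manoussakis and Motakis.

## 1. Introduction

Spaces are real, subspaces are closed, and $1/p+1/q=1$. We call $(v_i)$ *$K$-equivalent* to $(w_i)$ if $K^{-1}\|\sum a_iw_i\|\le\|\sum a_iv_i\|\le K\|\sum a_iw_i\|$ for all scalars.

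For a basic sequence $\mathbf w=(w_i)$, the *Bourgain index* $I(V,\mathbf w,K)$ is the order of the tree of all $(v_1,\dots,v_d)$ in $V$ that are $K$-equivalent to $(w_1,\dots,w_d)$; see [B]. The order of a tree is the number of times its maximal elements must be removed, taking intersections at limit stages, to empty it. For the bases of $\ell_1$ and $c_0$, the supremum over $K$ is the usual $\ell_1$- or $c_0$-index.

An *asymptotic model* of $V$ [HO] is a sequence $(s_i)$ satisfying
$$\Big\|\sum_{i\le N}a_is_i\Big\|=\lim_{l_1<\dots<l_N,\ l_1\to\infty}\Big\|\sum_{i\le N}a_iv^i_{l_i}\Big\|,$$
where each row $(v^i_l)_l$ is normalized and weakly null in $V$. Equal rows give the spreading models of weakly null sequences.

### Previous results

* Argyros, Manoussakis and Pelczar [AMP] constructed, for each $\xi<\omega_1$, a reflexive space with no $\ell_1$ spreading model whose infinite-dimensional subspaces all have $\ell_1$-index greater than $\omega^\xi$. Its dual has the corresponding properties for $c_0$.
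* Argyros, Georgiou, Manoussakis and Motakis [AGMM] constructed, for $1\le p<\infty$, a reflexive space with a unique $\ell_p$ asymptotic model and no asymptotic $\ell_p$ subspace. Their introduction also states, citing a separate work, the strongest result on hereditary indices known to me. For $1<p<\infty$ and infinite $\xi<\omega_1$, there is a reflexive hereditarily indecomposable (HI) space with a unique $\ell_p$ asymptotic model in which every subspace contains an $\ell_1$-tree of order $\omega^\xi$.
* For $p=1$, the authors of [AGMM] state that they are unable to obtain $c_0$-trees or $\ell_r$-trees, $1<r<\infty$, in every subspace. Argyros, Georgiou and Motakis [AGM] had obtained such trees in the subspaces spanned by subsequences of the basis.
* Hereditary universality was known at the finite level. Odell and Schlumprecht [OS2] constructed a space in which every monotone basis is block finitely representable in every block subspace. Argyros and Motakis [AM] obtained the unconditional analogue together with a uniformly unique $\ell_1$ spreading model.

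### Results

If $p>1$, let $\mathcal V(X)$ be the class of all infinite-dimensional spaces $Y/Z$ with $Z\subset Y\subset X$. If $p=1$, let it be the class of infinite-dimensional subspaces of $X$, so that $Z=0$.

**Theorem A.** *Let $\varepsilon>0$. There is $K=K(\varepsilon)$ such that, for all $1\le p<\infty$ and $\xi<\omega_1$, there is a reflexive space $X$ with a bimonotone basis for which every $V\in\mathcal V(X)$ has the following properties.*

(a) *$I(V,\mathbf w,K)>\xi$ and $I(V^*,\mathbf w,K)>\xi$ for every normalized bimonotone basic sequence $\mathbf w$.*

(b) *Every asymptotic model of $V$ is $(1+\varepsilon)$-equivalent to the basis of $\ell_p$.*

(c) *If $p>1$, every asymptotic model of $V^*$ is $(1+\varepsilon)$-equivalent to the basis of $\ell_q$. Moreover, every normalized weakly null sequence in $V$ has a subsequence with $\|\sum a_lv_l\|\le(1+\varepsilon)\|a\|_p$ for all $a\in c_{00}$.*

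(d) *$V$ is HI. If $p>1$, so is $V^*$.*

**Theorem B.** *There is also a reflexive space with a 1-unconditional basis that satisfies* (b) *and* (c)*, and satisfies* (a) *for all normalized 1-unconditional $\mathbf w$.*

Every normalized basic sequence is equivalent to a normalized bimonotone one, so (a) applies to all of them, with a constant depending on the sequence.

For any $p>1$, either theorem contains the main theorem of [AMP]. The gains over the results above are these.

1. One space has hereditarily large index for all basic sequences at once, including $\ell_1$, $c_0$ and a basis of $C[0,1]$.
2. The open case $p=1$ is included.
3. For $p>1$, the conclusions hold in all subspaces of quotients of both $X$ and $X^*$.
4. The asymptotic models are within a prescribed factor $1+\varepsilon$ of $\ell_p$.

### Method

We use coding as in [MR, GM], overlapping sums of functionals with distinct weights as in [OS1, AMP], and repeated averages [AMT]. Incomparability constraints and the use of measures on well-founded trees come from [AGM, AGMM]. Section 7 follows the scheme of rapidly increasing sequences from [S, GM], with James's blocking argument carried out in a quotient as in [F].

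Our norm differs in two respects. No operation requires successive supports, while each weight (called a *colour*) occurs at most once in a sum. This replaces the usual tree analysis by short absorption arguments. Also, comparable weights are damped rather than forbidden, which gives the constant $1+\varepsilon$.

## 2. Combinatorial preliminaries

For $x\in c_{00}$, let $\operatorname{ran}x$ be the smallest interval containing its support. We say that $x$ *lies beyond* $R$ if $\operatorname{supp}x\subset(R,\infty)$. Put $\min\operatorname{supp}0=\infty$.

Consider finite families $(k_s)_{s\in S}$ in $\mathbb N\cup\{\infty\}$, with repetitions allowed. Such a family has *level $0$* if $|S|\le1$. It has *level $n+1$* if it is a union of $d$ subfamilies of level $n$, where $d\le k_s$ for all $s$. This applies in particular to finite subsets of $\mathbb N$. Induction on $n$ gives:

**(L1)** Level $n$ implies level $n+1$. It is preserved by passing to a subfamily and by increasing entries.

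**(L2)** Suppose $(k_l)_{l\in F}$ has level $n$, and for each $l\in F$ we are given a family of level $n'$ with entries at least $k_l$. Then the disjoint union of these families has level $n+n'$.

A *grading* of $(k_s)$ is a family of integers $\kappa_s\ge0$ such that $(k_s)_{\kappa_s\le n}$ has level $n$ for every $n$. From (L2) we get:

**(L3)** Suppose $(k_l)_{l\in F}$ has level $n$, and for each $l\in F$ we are given a graded family with entries at least $k_l$. Adding $n$ to all grades gives a grading of the disjoint union.

An *$n$-average* of $(y_l)$ is a vector $\sum_{l\in F}a_ly_l$, where $F$ has level $n$, $a_l>0$ and $\|a\|_p=1$. An $n$-average of a subsequence is an $n$-average of the sequence. By (L2), an $n'$-average of successive $n$-averages is an $(n+n')$-average.

**Lemma 1.** *Let $R_1<R_2<\cdots$ be positive integers, $n,l_0\ge1$ and $\eta>0$. There is a probability measure $\mu$, supported on a set of level $n$ in $(l_0,\infty)$, such that $\mu(G)\le\eta$ whenever $(R_l)_{l\in G}$ has level $n-1$.*

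*Proof.* Fix $N>\max(l_0,2/\eta)$. For $n=1$, take the uniform measure on $[N,2N)$.

To pass from $n$ to $n+1$, choose measures $\mu_1,\dots,\mu_N$ for $n$, with successive supports in $(N,\infty)$. Choose $\mu_{i+1}$ with tolerance $\eta/(2R_{k_i})$, where $k_i=\max\operatorname{supp}\mu_i$. Their mean $\mu$ has support of level $n+1$.

Let $\emptyset\ne G\subset\operatorname{supp}\mu$, with $(R_l)_{l\in G}$ of level $n$. Let $i$ be least with $\mu_i(G)>0$. Then $(R_l)_{l\in G}$ is a union of at most $R_{k_i}$ families of level $n-1$. Hence $\mu_{i'}(G)\le\eta/2$ for $i'>i$, and $\mu(G)\le1/N+\eta/2\le\eta$. ∎

A *well-founded forest* is a strict partial order $\prec$ on $\mathbb N$ such that $c\prec c'$ implies $c<c'$, the predecessors of each point are linearly ordered, and there is no infinite increasing sequence. Put $T_c=\{c':c'\succeq c\}$. The next lemma is a variant of the measure lemma of [AGM].

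**Lemma 2.** *If $v:\mathbb N\to[0,\infty)$ has uniformly bounded sums over the antichains of a well-founded forest, then*
$$\lim_{R\to\infty}\ \sup\Big\{\sum_{c\in A}v(c):A\subset(R,\infty)\text{ an antichain}\Big\}=0.$$

*Proof.* Let $m(c)$ be the supremum of the sums over antichains in $T_c$. Put $d(c)=m(c)-\sum m(c')\ge0$, where the sum is over the children of $c$. Well-founded induction gives $m(c)=\sum_{c'\in T_c}d(c')$. Summing over the roots shows that $d$ is summable.

For an antichain $A\subset(R,\infty)$, the sets $T_c$, $c\in A$, are disjoint subsets of $(R,\infty)$. Thus $\sum_Av\le\sum_Am\le\sum_{c>R}d(c)$. ∎

## 3. The space

### Parameters

We may assume $\xi\ge\omega$. Put
$$\delta=\min(1/100,\varepsilon/22),\qquad\theta=\theta_0=1-\delta,\qquad J=\{0,2,4,\dots\}.$$
For even $t\ge2$, put $m_t=\delta^{-1}2^{t^2}$ and $\eta_t=2^{-t}/m_t$. Choose recursively an integer $n_t\ge m_t$ with $\theta_{t-2}^{n_t}\le\eta_t$, and then $\theta_t\in(\theta_{t-2},1)$ with $\theta_t^{n_t}\ge1/2$. Sums involving $m_c$ always run over even $c\ge 2$. We have
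$$\sum_c\frac1{m_c}\le\delta,\qquad\sum_{c>t}\frac1{m_c}\le\eta_t,\qquad(\theta_j/\theta_t)^{n_t}\le2\eta_t\quad(j<t).\tag{1}$$

For Theorem A, let $\mathcal M$ be the set of coordinate projections onto intervals of $\mathbb N$. For Theorem B, let it be the set of diagonal operators with entries in $\{0,\pm1\}$. The two theorems are proved together.

### The forest

Fix a countable dense subset $\mathcal D$ of the unit sphere of $C[0,1]$. A *node* is a string
$$c=(\beta_1,\varphi_1,f_1,\beta_2,\varphi_2,\dots,f_{d-1},\beta_d,\varphi_d),$$
where $\xi\ge\beta_1>\dots>\beta_d$ are ordinals, $\varphi_i\in\mathcal D$, and the $f_i\in c_{00}$ are nonzero with rational coordinates. Write $\varphi(c)=\varphi_d$ and, if $d\ge2$, $\psi(c)=f_{d-1}$. Order the nodes by extension.

There are countably many nodes. Identify them with distinct positive even integers so that each non-root node $c$ exceeds both its parent and $\max\operatorname{supp}\psi(c)$. Make every remaining positive integer incomparable with all others. This is a well-founded forest on $\mathbb N$, whose elements we call *colours*.

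### Chains, systems and sums

Suppose seminorms $(N_j)_{j\in J}$ on $c_{00}$ are given. Define
$$B_c=\{f\in c_{00}:|f(x)|\le N_c(x)/m_c\text{ for all }x\}\quad(c\text{ even}),\qquad B_{2n-1}=[-1,1]e_n^*.$$

A *chain* is a formal sum $h=\sum_ch^c$ of *components*, indexed by a finite nonempty set of colours. It is of one of two kinds.

* A *single* has one colour $c$, and $h^c\in B_c$.
* A *special chain* has as colours nodes $c_1,\dots,c_d$, with $c_{i+1}$ a child of $c_i$, and
$$h^{c_i}=\delta\,\zeta(\varphi(c_i))\,Mf_i.$$
Here $\zeta$ is in the unit ball of $C[0,1]^*$, $M\in\mathcal M$, $f_i\in B_{c_i}$ for all $i$, and $f_i=\psi(c_{i+1})$ for $i<d$.

Components may vanish. The *position* of $h$ is $\pi(h)=\min_c\min\operatorname{supp}h^c$. Two singles $h,h'$ of colours $c\prec c'$ *conflict* if $\pi(h)\le c'$.

A *system* is a finite family $(h_s,\kappa_s,\rho_s)_{s\in S}$, with the $h_s$ chains, such that:

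**(S1)** Different chains have disjoint sets of colours. Colours of different special chains are incomparable.

**(S2)** $(\kappa_s)$ is a grading of $(\pi(h_s))$.

**(S3)** $0\le\rho_s\le1$, and $\sum\rho_s\le1/\delta$ over every set of pairwise conflicting singles.

For $j\in J$, a *$j$-sum* is a functional
$$\Phi=\sum_s\alpha_s\omega_sh_s,\qquad\omega_s=\rho_s\theta_j^{\kappa_s},\qquad\|\alpha\|_q\le1,$$
built from a system. Sums always come with their representations.

### The norm

The families $(N_j)$ with $N_j\le2\|\cdot\|_{\ell_1}$ and $N_j\circ M\le N_j$ for all $M\in\mathcal M$ form a complete lattice. Send $(N_j)$ to the family
$$x\mapsto\sup\{\Phi(x):\Phi\text{ a }j\text{-sum}\},\qquad j\in J.$$
This map is monotone, and it preserves the lattice. Indeed, (S1) and (1) give $\|\Phi\|_\infty\le1+2\delta$. Also, $M\Phi$ is a $j$-sum, because applying $M$ does not decrease positions.

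By the Knaster–Tarski theorem there is a fixed point. We fix one, so that
$$N_j(x)=\sup\{\Phi(x):\Phi\text{ a }j\text{-sum}\}\qquad(j\in J).$$
Let $X$ be the completion of $c_{00}$ under $\|\cdot\|=N_0$. Its unit vector basis is bimonotone, and is 1-unconditional in the setting of Theorem B. Write $N_j^*$ for the dual norms and $\|\cdot\|_*=N_0^*$.

For a colour $c$, put $[x]_c=\sup_{f\in B_c}f(x)$. For even $c$, this equals $N_c(x)/m_c$. Every chain is a $0$-sum, and a $j$-sum is a $t$-sum for $t\ge j$. Hence
$$\|x\|_\infty\le\|x\|\le N_2(x)\le N_4(x)\le\cdots,\qquad N_t(x)\le m_t\|x\|\quad(t\ge2).$$
In particular, the $N_j$ extend to equivalent norms on $X$.

### Elementary estimates

For an interval $I$ of colours, $h^I$ and $\Phi^I$ are obtained by keeping only the components with colours in $I$. Chains left without colours are omitted. The others keep their kind, so $\Phi^I$ is again a $j$-sum. The numbering of the nodes gives:

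**(F)** Among the components of a chain with colours at most $R$, at most one has support meeting $(R,\infty)$.

Optimizing over $\alpha$ gives, for every system,
$$\Big(\sum_s|\omega_sh_s(x)|^p\Big)^{1/p}\le N_j(x).\tag{2}$$
For a single $h_s$, let $c_s$ be its colour and $P_s$ the projection onto $[\pi(h_s),\infty)$. In (2), we may replace $|h_s(x)|$ by $[P_sx]_{c_s}$ for any of the singles. Indeed, replacing $h_s$ by $P_sf$, with $f\in B_{c_s}$, leaves a system.

Let $|x|_c$ be the supremum of $|h(x)|$ over special chains with colours in $T_c$, or $0$ if there are none. If $x$ lies beyond $R$ and $A\subset[1,R]$ is an antichain, then
$$\Big(\sum_{c\le R}[x]_c^p\Big)^{1/p}\le\theta^{-1}\|x\|,\qquad\Big(\sum_{c\in A}|x|_c^p\Big)^{1/p}\le\theta^{-1}\|x\|.\tag{3}$$
To see this, restrict the chains involved to the coordinates beyond $R$. There are at most $R$ of them and no two conflict, so they form a system with $\kappa=\rho=1$. For the same reason, if $f_c\in B_c$ lie beyond $R$, then
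$$\Big\|\sum_{c\le R}b_cf_c\Big\|_*\le\theta^{-1}\|b\|_q.\tag{4}$$

## 4. How a sum acts on a sequence

A sequence $(A_l)$ of nonempty finite subsets of $c_{00}$ is *remote* if their cardinalities and the norms of their elements are bounded, and $\min_{y\in A_l}\min\operatorname{supp}y\to\infty$. We use the same word for sets of functionals and for sequences of individual vectors.

Given $R_0<R_1<\cdots$, put $I_0=[1,R_0]$ and $I_l=(R_{l-1},R_l]$. For a $j$-sum $\Phi$ and $l\ge1$, let $S_l$ consist of those $s$ for which $I_l$ is the first of $I_1,I_2,\dots$ containing a colour of $h_s$. Put
$$\Phi_l=\sum_{s\in S_l}\alpha_s\omega_sh_s^{I_l}.$$
The sets $S_l$ are disjoint, so Hölder's inequality and (2) give
$$\Big|\sum_la_l\Phi_l(y_l)\Big|^p\le\sum_l|a_l|^p\sum_{s\in S_l}|\omega_sh_s^{I_l}(y_l)|^p\le\sum_l|a_l|^pN_j(y_l)^p.\tag{5}$$
By (F), for $l\ge0$ and $x$ beyond $R_l$,
$$|\Phi^{I_l}(x)|\le\Big(\sum_{c\in I_l}[x]_c^p\Big)^{1/p}\le\theta^{-1}\|x\|.\tag{6}$$

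**Proposition 3.** *Let $(A_l)$ be a remote sequence of sets of vectors and let $\eta>0$. After passing to a subsequence, there are $R_0<R_1<\cdots$, with $A_l$ supported in $I_l$, such that*
$$\Big|\Phi(x)-\Phi^{I_0}(x)-\sum_la_l\Phi_l(y_l)\Big|\le\eta\tag{7}$$
*for every $j\in J$, every $j$-sum $\Phi$, and every finite sum $x=\sum a_ly_l$ with $y_l\in A_l$ and $\|a\|_p\le1$.*

*Proof.* Pass to a subsequence along which
$$u(c)=\lim_l\max_{y\in A_l}[y]_c,\qquad v(c)=\lim_l\max_{y\in A_l}|y|_c$$
exist for all $c$. By (3), $u\in\ell_p$ and $v^p$ has bounded sums over antichains. By Lemma 2,
$$\tau(R):=\|u1_{(R,\infty)}\|_p+\sup\{\|v1_A\|_p:A\subset(R,\infty)\text{ an antichain}\}\longrightarrow0.$$

Put $\gamma=\eta/6$ and $\gamma_l=2^{-l}\gamma$. Choose $R_0$ so that
$$\tau(R_0)\le\gamma_1,\qquad2(\|u\|_p+6\gamma)\sum_{c>R_0}m_c^{-1}\le\gamma.$$
Then choose the subsequence and the $R_l$ alternately, so that:

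1. $A_l$ is supported in $I_l$, and $\tau(R_{l-1})\le\gamma_l$;
2. $\sum_{c>R_l}[y]_c\le\gamma_l$ for $y\in A_l$;
3. $[y]_c\le u(c)+\gamma_l/R_l$ and $|y|_c\le v(c)+\gamma_l/R_l$ whenever $c\le R_l$, $y\in A_k$ and $k>l\ge0$.

Condition 2 is possible because $[y]_c\le2\|y\|_{\ell_1}/m_c$ for even $c$, while $[y]_c=0$ for large odd $c$.

Fix the vectors $y_l$ and an integer $N$, and let $a$ range over the unit ball of $\ell_p^N$. Put
$$x_{>l}=\sum_{k>l}a_ky_k,\qquad L_l=\sup_a\Big(\sum_{c\in I_l}[x_{>l}]_c^p\Big)^{1/p}\quad(l\ge0).$$
These numbers are finite and vanish for $l\ge N$. Expand
$$\Phi(x)=\Phi^{I_0}(x)+\sum_{l\ge1}\Big(a_l\Phi^{(R_l,\infty)}(y_l)+a_l\Phi^{I_l}(y_l)+\Phi^{I_l}(x_{>l})\Big).$$
The first terms in parentheses total at most $\gamma$ in absolute value, by condition 2. The third terms total at most $\sum_{l\ge1}L_l$, by (6).

The middle terms differ from $\sum a_l\Phi_l(y_l)$ by the terms $a_l\alpha_s\omega_sh_s^{I_l}(y_l)$ in which $h_s$ also has a colour in some $I_k$ with $1\le k<l$. Such a chain is special. Take the largest such $k$, and let $d_s$ be the last colour of $h_s$ in $I_k$. Then
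$$|h_s^{I_l}(y_l)|\le|y_l|_{d_s}\le v(d_s)+\gamma_k/R_k.$$
For fixed $k$, each $s$ occurs at most once, and the $d_s$ form an antichain in $I_k$ by (S1). By Hölder's inequality, these terms total at most $\tau(R_{k-1})+\gamma_k\le2\gamma_k$. Therefore the left side of (7) is at most
$$3\gamma+\sum_{l\ge1}L_l.\tag{8}$$

It remains to bound the $L_l$. Put $E=3\gamma+\sum_{l\ge0}L_l$. For even $c\in I_l$, apply (5), (6) and the bound (8) to $c$-sums acting on $x_{>l}$. This gives
$$N_c(x_{>l})\le\sup_{k>l}N_c(y_k)+E,$$
and so $[x_{>l}]_c\le u(c)+\gamma_l/R_l+E/m_c$. For odd $c\in I_l$, we have $[x_{>l}]_c=0$. Thus
$$L_l\le\|u1_{I_l}\|_p+\gamma_l+E\sum_{c\in I_l}m_c^{-1}.$$
Summing over $l\ge0$ gives $E\le\|u\|_p+6\gamma+\delta E$, so $E\le2(\|u\|_p+6\gamma)$. Summing over $l\ge1$ now gives $\sum_{l\ge1}L_l\le3\gamma$. Hence (8) is at most $\eta$. ∎

**Corollary 4.** *A remote sequence $(A_l)$ in the unit ball of $X$ has a subsequence such that $\|\sum a_ly_l\|\le(1+10\delta)\|a\|_p$ for all $y_l\in A_l$ and $a\in c_{00}$.*

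*Proof.* Use Proposition 3 with $\eta=\delta$. Let $x=\sum a_ly_l$ with $\|a\|_p\le1$, and let $\Phi$ be a $0$-sum.

Components of special chains belong to $\delta B_c$. As in (6), the special chains therefore contribute at most $\delta\theta^{-1}\|x\|$ to $\Phi^{I_0}(x)$. Singles of odd colour in $I_0$ contribute nothing.

Let $S_0$ index the singles of even colour in $I_0$. For $s\in S_0$, apply (5)–(7) to $P_s\Psi$, where $\Psi$ ranges over the $c_s$-sums. We obtain
$$|h_s(x)|\le[P_sx]_{c_s}\le\Big(\sum_l|a_l|^p[P_sy_l]_{c_s}^p\Big)^{1/p}+\frac{\theta^{-1}\|x\|+\delta}{m_{c_s}}.$$
Since $S_0,S_1,\dots$ are disjoint, (7), (1) and Hölder's inequality give
$$|\Phi(x)|\le2\delta+3\delta\|x\|+\Big(\sum_l|a_l|^p\Big\{\sum_{s\in S_0}\omega_s^p[P_sy_l]_{c_s}^p+\sum_{s\in S_l}|\omega_sh_s^{I_l}(y_l)|^p\Big\}\Big)^{1/p}.$$
Each expression in braces is at most $\|y_l\|^p\le1$, by (2) and the observation following it. Hence $\|x\|\le(1+2\delta)/(1-3\delta)\le1+10\delta$. ∎

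**Corollary 5.** *Let $(y_l)$ be remote, with $\|y_l\|\le b$, and let $\eta>0$. There is $R_0$ with the following property. For all $n,l_0\ge1$, there is an $n$-average $x=\sum_{l\in F}a_ly_l$ beyond $R_0$, with $\min F>l_0$, such that for all $j\le t$ in $J$ and all $j$-sums $\Phi$,*
$$|\Phi(x)-\Phi^{[1,R_0]}(x)|\le\Delta,\qquad N_j(x)\le3b+\Delta,$$
*where $\Delta=\eta+\big(\eta+(\theta_j/\theta_t)^n\big)\max_{l\in F}N_t(y_l)$.*

*Proof.* Pass to a subsequence as in Corollary 4, and then apply Proposition 3. Take $a_l^p=\mu(\{l\})$, with $\mu$ given by Lemma 1 for the tolerance $\eta^p$. Then $\|x\|\le2b$.

Let $G$ be the set of $l\in F$ for which some $s\in S_l$ has $\kappa_s<n$ and $h_s^{I_l}(y_l)\ne0$. Such an $s$ satisfies $\pi(h_s)\le R_l$, and different $l$ give different $s$. Thus $(R_l)_{l\in G}$ has level $n-1$, and $\|a1_G\|_p\le\eta$.

For $l\notin G$, all nonzero terms of $\Phi_l(y_l)$ have $\kappa_s\ge n$, so $\theta_j^{\kappa_s}\le(\theta_j/\theta_t)^n\theta_t^{\kappa_s}$. Apply (5) separately to $G$ and $F\setminus G$, using (2) for $N_t$. Together with (7), this gives the first estimate. The second follows from (6). ∎

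**Corollary 6.** *For each $j\in J$ there is $n$ such that every remote sequence in the unit ball has an infinite sequence of successive $n$-averages $x_k$ with $N_j(x_k)\le4$.*

*Proof.* In Corollary 5, take $t=j+2$. Choose $n$ and $\eta$ with $m_t(\theta_j/\theta_t)^n\le1/2$ and $\eta(1+m_t)\le1/2$. ∎

## 5. Gluing functionals

A sequence $(A_l)$ of sets of functionals has *property* $G(b)$ if
$$N_t^*\Big(\sum_{l\in F}\lambda_lg_l\Big)\le b\,\theta_t^{-n}\|\lambda\|_q$$
for all $t\in J$, $n\ge1$, sets $F$ of level $n$, scalars $\lambda_l$, and $g_l\in A_l$. This property passes to subsequences.

**Lemma 7.** *Let $(A_l)$ be remote. If $p>1$, suppose its elements are functionals with $\|z\|_*\le1$. If $p=1$, suppose they are vectors with $\|z\|=1$. After passing to a subsequence, one can assign to each $z\in A_l$ a functional $z'$ supported in $\operatorname{ran}z$ so that the sets $\{z':z\in A_l\}$ have property $G(1+5\delta)$ and*
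$$\|z-z'\|_*\le6\delta\quad(p>1),\qquad z'(z)\ge1-6\delta\quad(p=1).$$

*Proof.* **Step 1: representation.** By finite-dimensional separation, any $g\in c_{00}$ with $N_j^*(g)\le1$ is a limit of convex combinations of $j$-sums whose components are supported in $\operatorname{ran}g$.

Call a $0$-sum *expanded* if each of its singles of even colour is given as $h_s=\Psi_s/m_{c_s}$, where $\Psi_s$ is a $c_s$-sum with components supported in $\operatorname{ran}h_s$. Apply the preceding observation first with $j=0$, and then to each even single. For each $z$, this gives a random expanded sum $\Phi$, with finitely many values and all components supported in $\operatorname{ran}z$, such that
$$\|z-\mathbb E\Phi\|_*\le\delta\quad(p>1),\qquad\mathbb E\Phi(z)\ge1-\delta\quad(p=1).$$

Assign masses to the chains as follows.

| | chain $h_s$ of $\Phi$ | chain $h_r$ of $\Psi_s$ |
|---|---|---|
| $p>1$ | $\lvert\alpha_s\rvert^q$ | $\lvert\alpha_s\alpha_r\rvert^q$ |
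| $p=1$ | $\lvert\alpha_s\omega_sh_s(z)\rvert$ | $\lvert\alpha_s\omega_s\alpha_r\omega_rh_r(z)\rvert/m_{c_s}$ |

The total mass is at most $2$. For $p=1$, this follows from (2) and the observation after it, since the chains of $\Psi_s$ have total mass at most $\omega_s[P_sz]_{c_s}$.

Place each mass at the largest colour of its chain, take expectations, and sum over $z\in A_l$. This gives uniformly bounded measures $\mu_l$ on the colours.

**Step 2: making colours incomparable.** Put $\delta_1=\delta^q$ if $p>1$, and $\delta_1=\delta$ if $p=1$. Pass to a subsequence along which $v(c)=\lim_l\mu_l(T_c)$ exists for all $c$. By Lemma 2, choose $R_0\ge2$ such that $v$ has sum less than $\delta_1$ on every antichain in $(R_0,\infty)$.

For any $R$, the set $\bigcup_{R_0<c\le R}T_c$ is the disjoint union of the $T_c$ over a finite antichain in $(R_0,\infty)$. We can therefore choose a further subsequence and $R_0<R_1<\cdots$ such that:

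* the elements of $A_l$ lie beyond $R_{l-1}$;
* $\mu_l(U_l)<\delta_1$, where $U_l=\bigcup_{R_0<c\le R_{l-1}}T_c$;
* all colours in the sums $\Phi,\Psi_s$ attached to $A_l$ are at most $R_l$.

Call a chain attached to $A_l$ *bad* if its largest colour is in $U_l$. If $\Theta$ is one of the sums $\Phi,\Psi_s$, obtain $\Theta^+$ by deleting the bad chains and all components with colours at most $R_0$.

The set $U_l$ is upward closed, so the colours of $\Theta^+$ lie in $(R_{l-1},R_l]\setminus U_l$. Consequently, *colours retained for different $l$ are distinct and incomparable*.

Let $S_0$ index the singles of $\Phi$ of even colour at most $R_0$. Define
$$\Phi'=\Phi^++\sum_{s\in S_0}\alpha_s\omega_s\Psi_s^+/m_{c_s},\qquad z'=\mathbb E\Phi'.$$

**Step 3: the error.** Singles of odd colour at most $R_0$ vanish, since they lie beyond $R_0$. Thus $\Phi-\Phi'$ consists of two parts.

The first part comes from the bad chains of $\Phi$ and of the $\Psi_s$, $s\in S_0$. Let $\beta$ be their total mass, so $\mathbb E\beta<\delta_1$. If $p>1$, this part has norm at most $(1+\theta^{-1})\beta^{1/q}$, where (4) is used to sum over $s\in S_0$. By Jensen's inequality, its expected norm is at most $2.1\delta$. If $p=1$, its value at $z$ is at most $\beta$ in modulus.

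The second part consists of components of colour at most $R_0$ in the remaining special chains of $\Phi$ and in the remaining chains of the $\Psi_s$, $s\in S_0$. By (F) and (4), its norm is at most
$$\delta\theta^{-1}+\sum_{s\in S_0}\theta^{-1}/m_{c_s}\le2.1\delta.$$
Adding the error $\delta$ from Step 1 gives the asserted approximation.

**Step 4: gluing.** Fix $t,n,F$ as in property $G$, with $\|\lambda\|_q\le1$ and $z_l\in A_l$. By convexity, it suffices to bound $\sum_{l\in F}\lambda_l\Phi_{(l)}'$, where $\Phi_{(l)}$ is any value of the random sum attached to $z_l$.

Suppose that for each $l\in F$ we select at most one sum $\Theta_l$, either $\Phi_{(l)}$ or one of its $\Psi_s$. Then:

$(*)$ The chains of all the $\Theta_l^+$, with the same $\rho$ and with grades $\kappa+n$, form a system.

Indeed, (S1) follows from Step 2. So does (S3), because conflicting singles must come from the same $l$. Positions in $\Theta_l$ exceed $l$, so (S2) follows from (L3).

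For even $c\le R_0$, let $\alpha_{l,c},\omega_{l,c},\Psi_{l,c}$ be the data of the single of colour $c$ in $\Phi_{(l)}$, all zero if there is none. Put
$$H_c=\sum_l\lambda_l\alpha_{l,c}\omega_{l,c}\Psi_{l,c}^+,\qquad b_c=\|(\lambda_l\alpha_{l,c})_l\|_q\le1.$$
Then
$$\sum_l\lambda_l\Phi_{(l)}'=\sum_l\lambda_l\Phi_{(l)}^++\sum_{c\le R_0}H_c/m_c.$$
By $(*)$, $N_k^*(H_c)\le\theta_k^{-n}b_c$ for all even $k\ge c$. Taking $k=t$, the terms with $c\le t$ have total $N_t^*$-norm at most $\delta\theta_t^{-n}$. Taking $k=c$ for $t<c\le R_0$, we can write
$$H_c/m_c=\theta_t^{-n}b_cf_c,$$
with $f_c\in B_c$ beyond $R_0$.

Now combine two families:

* the singles $f_c$, $t<c\le R_0$, with grade $2$ and $\rho=\theta$;
* the chains of the $\Phi_{(l)}^+$, with grades $\kappa+n+1$ and with $\rho$ multiplied by $\theta$.

They form a system. Condition (S1) is clear. Condition (S2) follows from (L3), applied to two families with positions at least $2$ and with gradings $1$ and $\kappa+n$. No two of the $f_c$ conflict, so the sums in (S3) are at most $\theta(1+1/\delta)\le1/\delta$.

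The numbers $b_c$, together with the numbers $\lambda_l\alpha_s$ belonging to the chains of the $\Phi_{(l)}^+$, have $\ell_q$-norm at most $1$. Hence
$$\sum_l\lambda_l\Phi_{(l)}^++\sum_{t<c\le R_0}H_c/m_c$$
is $\theta^{-1}\theta_t^{-n-2}$ times a $t$-sum. The total bound is $(\theta^{-3}+\delta)\theta_t^{-n}\le(1+5\delta)\theta_t^{-n}$. ∎

**Lemma 8.** *If $p>1$, every remote sequence $(A_l)$ in the unit ball of $X^*$ has a subsequence with property $G(1+20\delta)$.*

*Proof.* Apply Lemma 7, then apply it to the remainders $(z-z')/(6\delta)$, and continue. We obtain infinite index sets $\Lambda_1\supset\Lambda_2\supset\cdots$. For $l\in\Lambda_k$ and $z\in A_l$,
$$z=\sum_{i=1}^k(6\delta)^{i-1}z^{(i)}+(6\delta)^kr,\qquad\|r\|_*\le1,$$
where the functionals $z^{(i)}$ have property $G(1+5\delta)$ along $\Lambda_i$.

Take as the $k$-th index of the subsequence the $k$-th element of $\Lambda_k$. Its rank in $\Lambda_i$ is at least $k$ whenever $i\le k$. For each $i$, (L1) therefore allows us to apply property $G$ to the $z^{(i)}$ with $k\in F$ and $k\ge i$. Summing over $i$ and adding the remainders gives the constant
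$$\frac{1+5\delta+6\delta}{1-6\delta}\le1+20\delta.\qquad∎$$

## 6. Reflexivity and asymptotic models

**The basis is shrinking.** We show that remote sequences in the unit ball are weakly null. For $p>1$, this follows from Corollary 4.

Let $p=1$. Corollary 6 gives successive convex combinations $z_l$ of the sequence with $N_{2l}(z_l)\le4$. Apply Corollary 5 to $(z_l)$, with $b=1$, $\eta=\delta$, $l_0=R_0$, and $n$ such that $(\theta_0/\theta_2)^n\le\delta$. Taking $j=t=c$ gives $N_c(x)\le8$ for even $c\le R_0$. Taking $j=0$ and $t=2$ then gives
$$\|x\|\le8\delta+9\delta<1/2.$$
Such averages exist arbitrarily far out, so the procedure can be iterated. Thus every subsequence has convex combinations of arbitrarily small norm, and the sequence is weakly null.

**The basis is boundedly complete.** Let $(x_l)$ be a block sequence with $\inf\|x_l\|>0$. Use Lemma 8 on norming functionals if $p>1$, and Lemma 7 if $p=1$. Along a subsequence, we get $g_l$ supported in $\operatorname{ran}x_l$ with $g_l(x_l)\ge\|x_l\|/2$ and $\|\sum_{l\in F}g_l\|_*\le2|F|^{1/q}$ for $F$ of level $1$. These functionals show that the partial sums of $\sum x_l$ are unbounded.

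By James's theorem, $X$ is reflexive.

**Lemma 9.** *Let $Z\subset Y$ be subspaces of $X$ or of $X^*$. Suppose $v_l\to v$ weakly in $Y/Z$, with $\|v_l\|\le1$. Then a subsequence of $(v_l-v)$ lifts to a weakly null sequence $(y_l)$ in $Y$ with $\limsup\|y_l\|\le1$.*

*Proof.* By reflexivity, lift $v_l$ to $u_l$ in the unit ball of $Y$ and assume $u_l\to u$ weakly. Put $y_l=u_l-u$. For each tail projection $P$ of the basis,
$$\limsup\|y_l\|=\limsup\|Py_l\|\le1+\|Pu\|,$$
and $\|Pu\|$ can be made arbitrarily small. ∎

By truncation and rescaling, such a sequence has a subsequence that differs from a remote sequence in the unit ball by errors whose norms have arbitrarily small sum.

**Proof of (b) and (c).** If $p=1$, the upper estimate is trivial. For the lower estimate, approximate the first $N$ rows of an array by normalized remote sequences. Apply Lemma 7 to the columns, and use property $G$ with $t=0$, $n=1$ and $\lambda_i=\operatorname{sign}a_i$. This gives the lower constant
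$$\frac{\theta(1-6\delta)}{1+5\delta}\ge\frac1{1+22\delta}.$$

Let $p>1$ and $V=Y/Z$, so that $V^*=Z^\perp/Y^\perp$. Consider $N$ weakly null rows in $V$ or $V^*$ whose norms have upper limit at most $1$. Lift them by Lemma 9, approximate them by remote sequences, and let $A_l$ be the $l$-th column.

In $V$, Corollary 4 gives an upper $\ell_p$ estimate along a subsequence, with constant at most $1+22\delta$. With one row, this is the last assertion of (c). In $V^*$, Lemma 8 gives an upper $\ell_q$ estimate along a subsequence for $l_1<\dots<l_N$, in the limit $l_1\to\infty$. Its constant is $(1+20\delta)/\theta\le1+22\delta$.

For the lower estimates, take norming functionals for the entries $v_l^i$. Pass to a subsequence so that they converge weakly in each row, and subtract the limits. By Lemma 9, the resulting weakly null rows $(f_l^i)_l$ satisfy $\limsup_l\|f_l^i\|\le1$. Also $f_l^i(v_l^i)\to1$.

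If $l_1<\dots<l_N$ increase fast enough, the terms $f_{l_i}^i(v_{l_k}^k)$ with $i\ne k$ are arbitrarily small. The upper estimate for the functionals therefore gives the lower estimate for the vectors. This works in both $V$ and $V^*$, and $22\delta\le\varepsilon$. ∎

## 7. Exact pairs

Fix $V=Y/Z\in\mathcal V(X)$, with quotient map $Q:Y\to V$.

**Lemma 10.** *Let $(y_l)$ be weakly null in $Y$, with $\|Qy_l\|=1$. Let $R\in\mathbb N$ and $0<\eta\le1$. There is a subsequence such that, for every even $t\ge2$ and every $n_t$-average $y$ of it, $\|Qy\|\ge1/(8m_t)$ and some $g\in c_{00}$ beyond $R$ satisfies*
$$N_t^*(g)<3,\qquad\operatorname{dist}(g,Z^\perp)<\eta,\qquad g(y)\ge1/2.$$

*Proof.* Along a subsequence, there are remote functionals $g_l$ with property $G(1+20\delta)$ such that
$$\operatorname{dist}(g_l,Z^\perp)\to0,\qquad\liminf g_l(y_l)>3/4.$$
For $p>1$, take functionals in $Z^\perp$ norming $Qy_l$, subtract their weak limit using Lemma 9, truncate, and apply Lemma 8. For $p=1$, we have $Z=0$; apply Lemma 7 to normalized truncations of $y_l$.

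Pass to a further subsequence beyond $R$, and choose $\tilde g_l\in Z^\perp$ with $\sum\|g_l-\tilde g_l\|_*<\eta$. All these sequences are weakly null. We may therefore assume that both matrices $(g_k(y_l))$ and $(\tilde g_k(y_l))$ have diagonal entries at least $3/4$, and off-diagonal entries of total modulus at most $1/4$.

For $y=\sum_Fa_ly_l$, put $g=\sum_Fa_l^{p-1}g_l$ and $\tilde g=\sum_Fa_l^{p-1}\tilde g_l$. Both have value at least $1/2$ at $y$. Moreover,
$$N_t^*(g)\le2(1+20\delta)<3,\qquad\|g-\tilde g\|_*<\eta,\qquad\|\tilde g\|_*\le3m_t+1\le4m_t.$$
Since $\tilde g\in Z^\perp$, the bound on $\|Qy\|$ follows. ∎

**Lemma 11.** *For each $j\in J$ there is a weakly null sequence $(y_l)$ in $Y$ with $\|Qy_l\|=1$ and $N_j(y_l)\le10$.*

*Proof.* Suppose not, and take $n$ from Corollary 6. Let $(v_l)$ be weakly null in the unit ball of $V$. By Lemma 9, approximation and Corollary 6, it has successive $n$-averages $v_k'$ with weakly null lifts $y_k\in Y$ satisfying $N_j(y_k)\le5$.

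If $\|v_k'\|\ge1/2$ infinitely often, normalization contradicts our supposition. So, after discarding finitely many terms, $(2v_k')$ is again weakly null in the unit ball. Iterating, $(v_l)$ has an $rn$-average of norm at most $2^{-r}$ for every $r$.

By Lemmas 9 and 10, we can start with a normalized weakly null $(v_l)$ all of whose $n_t$-averages have norm at least $1/(8m_t)$, for every $t$. Since $n_t\ge m_t$, this yields $2^{-\lfloor m_t/n\rfloor}\ge1/(8m_t)$. That is false for large $t$. ∎

Put $C=600$. For even $t\ge2$, a pair $(x,f)$ of finitely supported sequences is *$t$-exact* if:

**(E1)** $f\in B_t$ has rational coordinates, $f(x)=1$, both $x$ and $f$ lie beyond $t$, and $\max\operatorname{supp}x\le\max\operatorname{supp}f$;

**(E2)** $[x]_t\le C$;

**(E3)** $|\Phi^{(t,\infty)}(x)|\le C2^{-t}$ for every $j$-sum $\Phi$ with $j<t$.

**Proposition 12.** *For each even $t\ge2$, there are $t$-exact pairs $(x,f)$ with $\operatorname{dist}(x,Y)$ and $\operatorname{dist}(f,Z^\perp)$ arbitrarily small.*

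*Proof.* Lemma 11 and a diagonal choice give a weakly null sequence $(y_l)$ in $Y$ with $\|Qy_l\|=1$ and $N_{2l}(y_l)\le10$. These properties pass to subsequences.

Let $0<\eta<1/(100m_t)$. Pass to a subsequence as in Lemma 10, with $R=t$. Passing further, choose a remote sequence $(z_l)$ beyond $t$ with $\sum_lN_{2l}(z_l-y_l)<\eta$.

Apply Corollary 5 to $(z_l)$ with $b=11$, tolerance $\eta_t$, $n=n_t$ and $l_0=\max(t,R_0)$. Call the resulting average $z$. Taking both indices in that corollary equal to $c$ gives
$$N_c(z)\le33+\eta_t+11(\eta_t+1)\le50\qquad(c\in J,\ c\le l_0).$$
If $\Phi$ is a $j$-sum with $j<t$, apply the corollary to $\Phi^{(t,\infty)}$. By (1),
$$|\Phi^{(t,\infty)}(z)|\le\sum_{t<c\le R_0}\frac{50}{m_c}+\eta_t+11(\eta_t+2\eta_t)\le84\eta_t.$$

Let $y\in Y$ be the corresponding average of the $y_l$, so $\|z-y\|<\eta$. Take $g$ from Lemma 10. Then $g(z)\ge1/2-3m_t\eta>3/7$. A small perturbation beyond $t$ makes $g$ rational, with $\max\operatorname{supp}g\ge\max\operatorname{supp}z$, and preserves all the strict inequalities.

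Put $f=g/(3m_t)$ and $x=z/f(z)$. Since $0<1/f(z)<7m_t$, conditions (E1)–(E3) hold. Both distances are at most $7m_t\eta$, and $\eta$ is arbitrary. ∎

## 8. Branches and the end of the proof

Let $\mathbf w$ be a normalized bimonotone basic sequence, assumed 1-unconditional for Theorem B. By the Banach–Mazur theorem, we may take it in $C[0,1]$. On $\mathbb R^d$, put $\|a\|_w=\|\sum a_iw_i\|$, and let $\|\cdot\|_w^*$ be the dual norm. Both dominate the supremum norm.

**Proposition 13.** *Let $c_1,\dots,c_d$ be nodes, with $c_{i+1}$ a child of $c_i$, and let $(x_i,f_i)$ be $c_i$-exact pairs. Suppose $\psi(c_{i+1})=f_i$ for $i<d$, and $\sum_i\|\varphi(c_i)-w_i\|\le1/2$. Then $(x_i)$ and $(f_i)$ are biorthogonal, and*
$$\Big\|\sum a_ix_i\Big\|\le\frac{2C}{\delta}\|a\|_w,\qquad\Big\|\sum b_if_i\Big\|_*\le\frac2\delta\|b\|_w^*.$$

*Proof.* The supports of $x_i$ and $f_i$ lie in $(c_i,c_{i+1})$, where $c_{d+1}=\infty$. This gives biorthogonality.

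We have $\|\sum a_i\varphi(c_i)\|\ge\|a\|_w/2$. If $\|b\|_w^*\le1$, the Hahn–Banach theorem therefore gives $\zeta$ in the unit ball of $C[0,1]^*$ with $\zeta(\varphi(c_i))=b_i/2$. Thus $(\delta/2)\sum b_if_i$ is a special chain. This proves the second estimate.

For the first, let $\|a\|_w\le1$ and put
$$x^{(k)}=\sum_{c_i>k}a_ix_i,\qquad D=\max_{j\in J}N_j(x^{(j)}).$$
The maximum exists because $x^{(j)}=0$ for $j\ge c_d$. For a $j$-sum $\Phi$,
$$\Phi(x^{(j)})=\sum_{c_i>j}a_i\Big(\Phi^{[1,c_i)}(x_i)+\Phi^{\{c_i\}}(x_i)+\Phi^{(c_i,\infty)}(x_i)\Big).$$
We bound the contributions in absolute value.

*Larger colours.* By (E3), the last terms total at most $C\sum_i2^{-c_i}\le C$.

*Smaller colours.* The first terms sum to $\sum_c\Phi^{\{c\}}(x^{(\max(c,j))})$. Odd colours contribute nothing, because $x^{(\max(c,j))}$ lies beyond $c$. This vector is a tail projection of $x^{(c)}$, so an even colour contributes at most $[x^{(c)}]_c\le D/m_c$. The total is at most $\delta D$.

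*Equal colours, singles.* If a single of colour $c_i$ is nonzero on $x_i$, its position is less than $c_{i+1}$. These singles therefore conflict pairwise. By (S3) and (E2), they contribute at most $C/\delta$.

*Equal colours, special chains.* By (S1), at most one special chain has a colour among the $c_i$. Its colours on this branch form a segment $c_r,\dots,c_k$. Write the corresponding components as $\delta\zeta(\varphi(c_i))Mf_i'$. The coding forces $f_i'=\psi(c_{i+1})=f_i$ for $r\le i<k$.

Put $\sigma_i=(Mf_i')(x_i)$ for $r\le i\le k$ with $c_i>j$, and $\sigma_i=0$ otherwise. By (E2), $|\sigma_i|\le C$. The contribution of this chain is at most
$$\delta\Big\|\sum_i\sigma_ia_i\varphi(c_i)\Big\|\le\delta\big(\|(\sigma_ia_i)\|_w+C/2\big).$$
For Theorem B, unconditionality gives $\|(\sigma_ia_i)\|_w\le C$. For Theorem A, $M$ is an interval projection. Apart from $i=k$ and at most two indices where $M$ cuts $f_i$, the sequence $\sigma$ is the indicator of an interval. Hence $\|(\sigma_ia_i)\|_w\le1+3C$. In both cases the contribution is at most $C$.

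Altogether, $D\le2C+C/\delta+\delta D$. Therefore $\|\sum a_ix_i\|=N_0(x^{(0)})\le D\le2C/\delta$. ∎

Put $K=6C/\delta$. In the setting of Proposition 13, suppose $\tilde x_i\in Y$ and $\tilde f_i\in Z^\perp$ satisfy
$$\|\tilde x_i-x_i\|\le\frac{2^{-i}}{2K},\qquad\|\tilde f_i-f_i\|_*\le\frac{2^{-i}}{2K}.\tag{9}$$
Let $v_i=Q\tilde x_i$, and let $v_i^*\in V^*$ be induced by $\tilde f_i$. For $\|a\|_w\le1$ and $\|b\|_w^*\le1$, both $\sum a_i\tilde x_i$ and $\sum b_i\tilde f_i$ have norm at most $K/2$, and
$$\Big|\Big\langle\sum b_iv_i^*,\sum a_iv_i\Big\rangle-\sum a_ib_i\Big|\le\frac12.$$
By duality:

$(\dagger)$ The sequence $(v_i)_{i\le d}$ is $K$-equivalent to $(w_i)_{i\le d}$, and $(v_i^*)_{i\le d}$ is $K$-equivalent to its dual basis.

**Proof of (a).** Choose $\varphi_i\in\mathcal D$ with $\|\varphi_i-w_i\|\le2^{-i-1}$. For each decreasing sequence $\nu=(\beta_1,\dots,\beta_d)$ in $[0,\xi]$, define by recursion on $d$ the node
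$$c_\nu=(\beta_1,\varphi_1,f_{\nu|1},\beta_2,\varphi_2,\dots,f_{\nu|d-1},\beta_d,\varphi_d).$$
Then use Proposition 12 to choose a $c_\nu$-exact pair $(x_\nu,f_\nu)$ and approximants satisfying (9) with $i=d$.

By $(\dagger)$, the map $\nu\mapsto(v_{\nu|1},\dots,v_\nu)$ takes values in the tree defining $I(V,\mathbf w,K)$. It preserves proper extension. The tree of nonempty decreasing sequences in $[0,\xi]$ has order $\xi+1$, so $I(V,\mathbf w,K)>\xi$.

For $V^*$, apply the construction to the biorthogonal sequence of $\mathbf w$. That sequence is normalized and bimonotone, and is 1-unconditional if $\mathbf w$ is. The dual basis of its first $d$ terms is isometrically $(w_i)_{i\le d}$. The functionals $v_\nu^*$ therefore give $I(V^*,\mathbf w,K)>\xi$. ∎

**Proof of (d).** Let $V_1=Y_1/Z$ and $V_2=Y_2/Z$ be infinite-dimensional subspaces of $V$. Take the normalized bimonotone basis given by
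$$\|a\|_w=\max_{I\text{ an interval}}\Big|\sum_{i\in I}a_i\Big|.$$
Since $\xi\ge\omega$, we can build a branch of any finite length $d$ as above. Apply Proposition 12 alternately to $Y_1/Z$ and $Y_2/Z$.

Let $v\in V_1$ be the sum of the odd-indexed $v_i$, and $v'\in V_2$ the sum of the even-indexed ones. By $(\dagger)$,
$$\|v+v'\|\ge d/K,\qquad\|v-v'\|\le K.$$
As $d$ is arbitrary, $V_1+V_2$ is not a topological direct sum. Thus $V$ is HI.

If $p>1$, every infinite-dimensional subspace of $V^*$ is the dual of a member of $\mathcal V(X)$. That member is reflexive and indecomposable, so $V^*$ is HI as well. ∎

This completes the proofs of Theorems A and B.
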